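\documentclass[hidelinks,onefignum,onetabnum]{siamart220329}

\usepackage{amsmath,amssymb,amsfonts,mathtools}

\newcommand{\hN}{\mathcal{N}}
\newcommand{\hB}{\mathcal{B}}
\newcommand{\hD}{\mathcal{D}}
\newcommand{\hR}{\mathcal{R}}
\newcommand{\hF}{\mathcal{F}}
\newcommand{\Lk}{\mathcal{L}_{\kappa}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newsiamremark{remark}{Remark}
\allowdisplaybreaks

\headers{MBP and energy dissipative exponential integrators}{}
\title{Unconditional maximum bound preservation and energy dissipation of arbitrarily high-order exponential integrators for Allen--Cahn equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit exponential Runge--Kutta methods of every order for Allen--Cahn equations that preserve the maximum bound and dissipate the original energy for all step sizes. They also satisfy a comparison principle, and their fixed points are exactly the steady states. No cut-off, projection or auxiliary variable is used. The stabilization constant $\kappa$ only has to satisfy $\kappa\ge(1+\eta)\max|f'|$, where $f$ is the reaction term and $\eta>0$ is prescribed arbitrarily. This condition is sharp: for $\eta=0$, we show that no explicit exponential Runge--Kutta method of order greater than two has both properties. If one scalar weight is allowed to depend on the product of $\kappa$ and the step size, then every order $k$ is attained for $\eta=0$ as well, with $O(k^2)$ stages. The schemes are extrapolations of the exponential Euler method, and their negative weights are controlled by a Harnack inequality. Error estimates of order $k$ are proved in the maximum norm.
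\end{abstract}

\section{Introduction}\label{sec:intro}
This paper concerns exponential integrators for the Allen--Cahn equation
\begin{equation}\label{eq:AC}
\left\{
\begin{aligned}
&u_t=\varepsilon^2\Delta u+f(u), && x\in\Omega,\ t\in(0,T],\\
&u(x,0)=u^0(x), && x\in\Omega,
\end{aligned}
\right.
\end{equation}
on a periodic box $\Omega$ of dimension $d\ge1$, with $\varepsilon>0$. The reaction term $f=-F'$ is continuously differentiable, and we assume that
\begin{equation}\label{eq:f}
f(\beta)\le0\le f(-\beta)\quad\text{for some }\beta>0.
\end{equation}
The standard example is $f(u)=u-u^3$ with $\beta=1$. We write $K=\max_{|\xi|\le\beta}|f'(\xi)|$. Solutions of \eqref{eq:AC} obey the \emph{maximum bound principle}: if $|u^0|\le\beta$, then $|u|\le\beta$ at all later times. They also obey the \emph{energy dissipation law}
\[
\frac{\mathrm d}{\mathrm dt}E(u)=-\|u_t\|_{L^2}^2,\qquad
E(u)=\int_\Omega\Big(\frac{\varepsilon^2}{2}|\nabla u|^2+F(u)\Big)\rd x .
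\]
A scheme that inherits the first property is called maximum bound preserving (MBP).

Exponential integrators solve the linear part of the equation exactly; see \cite{CM02,HO05,HO10}. For \eqref{eq:AC} they are usually applied after a term $\kappa u$ with $\kappa\ge K$ has been moved from the linear part to the nonlinear part. Du, Ju, Li and Qiao \cite{DJLQ19,DJLQ21} proved that the resulting exponential time differencing schemes of orders one and two (ETD1 and ETDRK2) are MBP for all step sizes. Both schemes also dissipate $E$ unconditionally \cite{FY22}.

At higher order, the two properties have mostly been obtained separately. Unconditionally MBP integrating factor schemes of order three were found in \cite{LLJF21}, and schemes of order up to four with coefficients depending on $\kappa$ and the step size in \cite{ZYQS22}. Quan, Zheng and Zhou \cite{QZZ25} reached every order by combining Picard iteration with Gauss--Legendre or left Gauss--Radau quadrature, and they left energy dissipation as a question. Their schemes in fact increase the energy for some data, whatever the step size (Remark~\ref{rem:gauss}). On the energy side, Fu, Shen and Yang \cite{FSY24} found unconditionally dissipative ETDRK schemes of order three. The recent paper \cite{QZZ26} proves dissipation at every order under a step size restriction, and describes a fourth-order unconditionally dissipative ETDRK method as still to be found. Schemes of arbitrary order with both properties have relied on solution-dependent corrections, such as the rescaling of \cite{QWZZ24}, which needs small steps for the energy law, and the projections of \cite{CWZ25}; see also the cut-off method of \cite{LYZ20}. This leaves the following question: \emph{can an exponential Runge--Kutta method of arbitrary order be unconditionally MBP and unconditionally energy dissipative, with no such correction?}

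We show that the answer depends on whether $\kappa$ is kept away from $K$.
\begin{itemize}
\item[(i)] For every order $k$, dimension $d$ and margin $\eta>0$, there is an explicit exponential Runge--Kutta method in the standard form of \cite{HO05} that has both properties for all step sizes, whenever $\kappa\ge(1+\eta)K$. This is Scheme~I below.
\item[(ii)] A method that has both properties for all $\kappa\ge K$ has order at most two (Theorem~\ref{thm:barrier}).
\item[(iii)] If one weight may depend on the product of $\kappa$ and the step size, then both properties hold at every order for all $\kappa\ge K$, the hypothesis of \cite{QZZ25}, with $O(k^2)$ stages. This is Scheme~II.
\end{itemize}
Since $\kappa$ is chosen by the user, (i) covers every $f$ satisfying \eqref{eq:f}. Order means classical order throughout, which is the order of convergence for smooth periodic solutions.

Both schemes are built by Richardson extrapolation \cite[Sections II.8--II.9]{HNW93} of ETD1, so some weights are negative. We compensate for these weights by a Harnack inequality of Li--Yau type \cite{LY86}, which bounds the heat kernel by its value at a later time. Such an inequality fails for general positive semigroups. This explains why the order barriers for positivity of Bolley and Crouzeix \cite{BC78} and of Ostermann and Van Daele \cite{OV07} do not apply.

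Section~\ref{sec:prelim} contains the kernel estimates. In Section~\ref{sec:schemes} we define the schemes and prove the maximum principle and the energy law. Section~\ref{sec:error} gives the error analysis, and Section~\ref{sec:barrier} proves the order barrier.

\section{Preliminaries}\label{sec:prelim}
Following \cite{DJLQ21}, we fix $\kappa>0$ with $\kappa\ge K$ and write \eqref{eq:AC} as $u_t=\Lk u+\hN(u)$, where
\[
A=\varepsilon^2\Delta,\qquad \Lk=A-\kappa,\qquad \hN(u)=f(u)+\kappa u.
\]
By \eqref{eq:f},
\begin{equation}\label{eq:N}
0\le\kappa-K\le\hN'(\xi)\le2\kappa,\qquad|\hN(\xi)|\le\kappa\beta,\qquad\xi\in[-\beta,\beta].
\end{equation}
The step size is $\tau>0$, and we always put $\theta=\kappa\tau$. Let $\hB$ be the set of continuous periodic functions with $\|v\|_{L^\infty}\le\beta$. For linear operators, $P\le Q$ means that $Pv\le Qv$ pointwise for every $v\ge0$.

One ETD1 step of length $h$, and a \emph{chain} of $l$ such steps of total length $t$, are
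\[
\Phi_h(v)=\e^{h\Lk}v+I_h\hN(v),\qquad I_h=\int_0^h\e^{s\Lk}\rd s,\qquad \Phi_{t,l}=(\Phi_{t/l})^l.
\]
The operators $\e^{h\Lk}$ and $I_h$ are nonnegative, and $\e^{h\Lk}1+\kappa I_h1=1$. Hence, by \eqref{eq:N}, $\Phi_h$ maps $\hB$ into itself and preserves the pointwise order on $\hB$.

\begin{lemma}\label{lem:harnack}
With $\nu=d/2$,
\begin{equation}\label{eq:harnack}
\e^{sA}\le(t/s)^\nu\,\e^{tA},\qquad 0<s\le t.
\end{equation}
If $\Delta$ is replaced by its central difference approximation on a uniform periodic grid, then \eqref{eq:harnack} holds with $\nu=d$ for every mesh size.
\end{lemma}
\begin{proof}
The kernel of $t^{d/2}\e^{tA}$ is the periodization of $(4\pi\varepsilon^2)^{-d/2}\e^{-|x|^2/(4\varepsilon^2t)}$, which is nondecreasing in $t$.

The discrete kernel is the periodization of a product of $d$ factors $\e^{-z}B_n(z)$, where $z$ is proportional to $t$ and $B_n$ is the modified Bessel function of the first kind of order $n\ge0$. It suffices to show that $z\e^{-z}B_n(z)$ increases, that is, that $y=zB_n'/B_n$ satisfies $y>z-1$. This holds for $0<z\le1$ because $y>0$. Bessel's equation gives $zy'=z^2+n^2-y^2$. At a first zero $z>1$ of $y-z+1$ we would therefore have $z(y-z+1)'=z-1+n^2>0$, which is impossible.
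\end{proof}

Differences of ETD1 solutions will be bounded by powers of the operators
\[
P_{h,a}=\e^{h\Lk}+aI_h\quad(a\ge0),\qquad P_h=P_{h,2\kappa}.
\]
The next two lemmas compare these powers.

\begin{lemma}\label{lem:small}
If $l\ge2\nu$, then $P_{\tau/l}^{\,l}\le\e^{4\theta}\e^{\tau\Lk}$.
\end{lemma}
\begin{proof}
Let $h=\tau/l$. Then $P_h=\int\e^{sA}\mu(\mathrm ds)$, where $\mu=\e^{-\kappa h}\delta_h+2\kappa\e^{-\kappa s}\rd s$ on $(0,h]$. For $s_1,\dots,s_l\in(0,h]$, \eqref{eq:harnack} and the inequality between arithmetic and geometric means give
\[
\e^{(s_1+\dots+s_l)A}\le\prod_{i=1}^l(h/s_i)^{\nu/l}\,\e^{\tau A}\le\prod_{i=1}^l(h/s_i)^{1/2}\,\e^{\tau A}.
\]
Moreover, $\int(h/s)^{1/2}\mu(\mathrm ds)\le\e^{-\kappa h}+4\kappa h\le\e^{3\kappa h}$. Integrating in $s_1,\dots,s_l$ yields $P_h^l\le\e^{3\theta}\e^{\tau A}=\e^{4\theta}\e^{\tau\Lk}$.
\end{proof}

In the second comparison, the constant does not depend on $\theta$.

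\begin{lemma}\label{lem:all}
Let $q\ge2$ and $0<\rho\le1/(2q)$. Let $l$ and $m$ be positive integers such that $\rho m$ is an integer multiple of $l$. Then, for every $\tau>0$,
\[
\e^{(1-\rho)\tau\Lk}P_{\rho\tau/l}^{\,l}\le(4/3)^\nu P_{\tau/m,\,\kappa/q}^{\,m}.
\]
\end{lemma}
\begin{proof}
Put $h=\tau/m$, $j=\rho m$ and $\sigma=(1-\rho)\tau=(m-j)h$. For $0\le i\le j$ we have $\binom mi\ge(m/j)^i\binom ji\ge(2q)^i\binom ji$. Since $\e^{h\Lk}$ and $I_h$ are nonnegative and commute,
\begin{equation}\label{eq:binom}
P_{h,\kappa/q}^{\,m}\ge\sum_{i=0}^j\binom ji(2\kappa)^i\e^{(m-i)h\Lk}I_h^i=\e^{\sigma\Lk}P_h^j.
\end{equation}

It remains to compare $P_h^j$ with $P_{rh}^l$, where $r=j/l$. Let $\tilde A=A+\kappa=\Lk+2\kappa$, and let $T_1,\dots,T_r$ be independent exponential random variables of rate $2\kappa$. Then $P_t=\EE\,\e^{\min(t,T_1)\tilde A}$ for all $t>0$. Let $Y=\sum_{i=1}^r\min(h,T_i)$, and let $X$ be the same sum with all terms after the first index with $T_i<h$ deleted. Then $0\le X\le Y\le rh$.

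If $s=ih+s'$ with $0\le i<r$ and $0\le s'<h$, then $X>s$ exactly when $T_1,\dots,T_i\ge h$ and $T_{i+1}>s'$. This event has probability $\e^{-2\kappa s}$, so $X$ has the law of $\min(rh,T_1)$. Adding $l$ independent copies of $(X,Y)$, we obtain random variables $0\le X'\le Y'\le\rho\tau$ with
\[
P_{rh}^l=\EE\,\e^{X'\tilde A},\qquad P_h^j=\EE\,\e^{Y'\tilde A}.
\]
Because $\kappa>0$, inequality \eqref{eq:harnack} also holds for $\tilde A$. As $\tau/\sigma\le4/3$, it gives
\[
\e^{(\sigma+X')\tilde A}\le(4/3)^\nu\e^{(\sigma+Y')\tilde A}.
\]
Taking expectations and multiplying by $\e^{-2\kappa\sigma}$, we get $\e^{\sigma\Lk}P_{rh}^l\le(4/3)^\nu\e^{\sigma\Lk}P_h^j$. Together with \eqref{eq:binom}, this proves the lemma.
\end{proof}

\section{MBP and energy dissipative exponential integrators}\label{sec:schemes}
Fix an order $k\ge2$, and let $J=\{2\nu,2\nu+1,\dots,2\nu+k-1\}$. For an integer $m\ge1$ and $l\in J$, define
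\[
p_l(x)=\prod_{i\in J\setminus\{l\}}\frac{x-1/i}{1/l-1/i},\qquad\omega_l=p_l(0)-p_l(1/m),\qquad\Lambda=\sum_{l\in J}|\omega_l|.
\]
By Lagrange interpolation,
\begin{equation}\label{eq:omega}
\sum_{l\in J}\omega_l\,\pi(1/l)=\pi(0)-\pi(1/m)\quad\text{for all polynomials $\pi$ of degree less than $k$.}
\end{equation}
In particular, $\sum_l\omega_l=0$. Note also that $\Lambda\to0$ as $m\to\infty$. The Richardson correction of the chain $\Phi_{t,m}$ is
\[
\hR_t(v)=\sum_{l\in J}\omega_l\,\Phi_{t,l}(v).
\]
The sum $\Phi_{\tau,m}+\hR_\tau$ has order $k$, but for $k\ge3$ it is not unconditionally MBP under the sole condition $\kappa\ge K$, by Theorem~\ref{thm:barrier}. We modify the correction in two ways.

\medskip
\textbf{Scheme I (fixed coefficients).} Choose an integer $q\ge2$, and set
\[
\rho_i=\frac{i}{2qk},\qquad\lambda_i=\prod_{0\le j\le k,\ j\ne i}\frac{2qk-j}{i-j},\qquad i=1,\dots,k.
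\]
Let $m$ be a multiple of $2qk\operatorname{lcm}(J)$ that is so large that
\begin{equation}\label{eq:m}
\Lambda\sum_{i=1}^k|\lambda_i|\le\min\{1/80,(3/4)^\nu\}.
\end{equation}
Thus $m$ is determined by $k$, $q$ and $\nu$ alone. The scheme is
\begin{equation}\label{eq:I}
u^{n+1}=\Phi_{\tau,m}(u^n)+\sum_{i=1}^k\lambda_i\,\e^{(1-\rho_i)\tau\Lk}\,\hR_{\rho_i\tau}(u^n).
\end{equation}
The correction is computed on short intervals, transported by the linear flow, and extrapolated to the full step. All stages are ETD1 iterates, and all coefficients are linear combinations of functions $\e^{\alpha z}\varphi_1(\alpha'z)$ of $z=\tau\Lk$, where $\varphi_1(z)=(\e^z-1)/z$. So \eqref{eq:I} is an explicit exponential Runge--Kutta method in the sense of \cite{HO05}.

\medskip
\textbf{Scheme II (one weight depends on $\theta$).} Take any $m\ge1$ and set
\begin{equation}\label{eq:II}
u^{n+1}=\Phi_{\tau,m}(u^n)+\gamma(\theta)\,\hR_\tau(u^n),\qquad
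\gamma(\theta)=\min\Big\{1,\frac{\e^{-4\theta}}{4\Lambda\theta}\Big\}.
\end{equation}
For $m=\max J$, one step consists of $\sum_{l\in J}l=O(k^2)$ ETD1 steps.

\medskip
We use the following hypothesis on the stabilization constant:
\begin{equation}\label{eq:kappa}
\kappa\ge\frac{q}{q-1}K\quad\text{for Scheme I},\qquad\kappa\ge K\quad\text{for Scheme II}.
\end{equation}
Given $\eta>0$, the choice $q\ge1+1/\eta$ admits every $\kappa\ge(1+\eta)K$. Both schemes have the form $u^{n+1}=S_\tau(u^n)$ with
\begin{equation}\label{eq:S}
S_\tau(v)=\Phi_{\tau,m}(v)+\sum_{\rho,l}w_{\rho,l}\,\e^{(1-\rho)\tau\Lk}\Phi_{\rho\tau,l}(v),\qquad\sum_lw_{\rho,l}=0\ \text{ for each }\rho.
\end{equation}
Put $W=\sum_{\rho,l}|w_{\rho,l}|$. In Scheme~I, $\rho\le1/(2q)\le1/4$ and $W$ is the left side of \eqref{eq:m}. In Scheme~II, $\rho=1$ and $4\theta\e^{4\theta}W\le1$.

\begin{theorem}[discrete maximum principle]\label{thm:mbp}
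Assume \eqref{eq:f} and \eqref{eq:kappa}, and let $\tau>0$ be arbitrary. For both schemes, if $u^0\in\hB$, then $u^n$ and all stage values belong to $\hB$ for every $n$. Moreover, if $u,\tilde u\in\hB$ and $u\le\tilde u$, then $S_\tau(u)\le S_\tau(\tilde u)$.
\end{theorem}
\begin{proof}
Let $u\in\hB$. The stage values are ETD1 iterates of $u$, so they lie in $\hB$. Put $a=\kappa/q$ for Scheme~I and $a=0$ for Scheme~II. By \eqref{eq:N} and \eqref{eq:kappa}, we have $a\le\hN'\le2\kappa$ on $[-\beta,\beta]$.

Along each chain in \eqref{eq:S}, with substep $h$, write $U_i=\Phi_h^i(u)$ and $\tilde U_i=\Phi_h^i(\tilde u)$. Define $(V_i,G_i,c)$ to be one of
\[
\begin{gathered}
\big(\beta-U_i,\ \kappa\beta-\hN(U_i),\ -f(\beta)\big),\qquad
\big(\beta+U_i,\ \kappa\beta+\hN(U_i),\ f(-\beta)\big),\\
\big(\tilde U_i-U_i,\ \hN(\tilde U_i)-\hN(U_i),\ 0\big),
\end{gathered}
\]
making the same choice for all chains. In each case $V_i\ge0$, $c\ge0$, and
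\[
V_{i+1}=\e^{h\Lk}V_i+I_hG_i,\qquad aV_i+c\le G_i\le2\kappa V_i+c.
\]
Let $V^*$ be the last term of the sequence for $\Phi_{\tau,m}$, and $V^{\rho,l}$ the last term for $\Phi_{\rho\tau,l}$. Since $\sum_lw_{\rho,l}=0$, the function
\[
\Sigma=V^*+\sum_{\rho,l}w_{\rho,l}\,\e^{(1-\rho)\tau\Lk}V^{\rho,l}
\]
equals $\beta-S_\tau(u)$, $\beta+S_\tau(u)$, or $S_\tau(\tilde u)-S_\tau(u)$, respectively. It therefore suffices to prove $\Sigma\ge0$.

Consider a chain of $l$ steps and total length $t=lh$. We have $P_h1=2-\e^{-\kappa h}\le\e^{\kappa h}$ and $\sum_{i<l}\e^{-\kappa ih}I_h1=I_t1$. Iterating the recursion gives
\begin{equation}\label{eq:twosided}
P_{h,a}^{\,l}V_0+c\,I_t1\le V_l\le P_h^lV_0+\e^{2\kappa t}c\,I_t1.
\end{equation}
In particular, $V^*\ge X:=P_{\tau/m,a}^{\,m}V_0+c\,I_\tau1\ge0$.

For Scheme~I, we apply Lemma~\ref{lem:all} to the upper bound in \eqref{eq:twosided}. Since $\e^{-(1-\rho)\theta}\e^{2\rho\theta}I_{\rho\tau}1\le I_\tau1$, we obtain
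\[
0\le\e^{(1-\rho)\tau\Lk}V^{\rho,l}\le(4/3)^\nu X.
\]
Hence $\Sigma\ge(1-(4/3)^\nu W)X\ge0$ by \eqref{eq:m}.

For Scheme~II, we have $X=\e^{\tau\Lk}V_0+c\,I_\tau1$. Lemma~\ref{lem:small} and \eqref{eq:twosided} give $X\le V^{1,l}\le\e^{4\theta}X$. Therefore
\[
\Sigma=V^*+\sum_lw_{1,l}(V^{1,l}-X)\ge\big(1-W(\e^{4\theta}-1)\big)X\ge0,
\]
because $\e^{4\theta}-1\le4\theta\e^{4\theta}$.
\end{proof}

We turn to the energy. As in \cite{QWZZ24,QZZ26}, we view a step as the exact solution of a linear parabolic problem. Here the dissipation along the main chain will absorb the entire correction.

\begin{theorem}[discrete energy law]\label{thm:energy}
Assume \eqref{eq:f} and \eqref{eq:kappa}, and let $u^0\in\hB\cap H^1(\Omega)$. For both schemes and every $\tau>0$,
\[
E(u^{n+1})+\frac{1}{6\tau}\|u^{n+1}-u^n\|_{L^2}^2\le E(u^n),\qquad n\ge0.
\]
A function in $\hB\cap H^1(\Omega)$ is a fixed point of $S_\tau$ if and only if it is a steady state of \eqref{eq:AC}.
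\end{theorem}
\begin{proof}
Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ inner product and norm, and $\tn{\cdot}$ for the norm of $L^2(0,\tau;L^2(\Omega))$. Let $M=-\Lk$ and $(v,w)_M=\varepsilon^2(\nabla v,\nabla w)+\kappa(v,w)$. The function $\kappa\xi^2/2-F(\xi)$ is convex on $[-\beta,\beta]$, so for $v,w\in\hB\cap H^1(\Omega)$,
\begin{equation}\label{eq:convex}
E(w)-E(v)\le\tfrac12\|w\|_M^2-\tfrac12\|v\|_M^2-(\hN(v),w-v).
\end{equation}
The evolution problems below have initial data in $H^1$ and forcing in $L^2(0,\tau;L^2)$. Their solutions thus lie in $H^1(0,\tau;L^2)\cap L^2(0,\tau;H^2)\cap C([0,\tau];H^1)$, which justifies the computations.

\textbf{Step 1: the main chain.} Let $h=\tau/m$, and put $U(ih+s)=\Phi_s(\Phi_h^i(u^n))$ for $0\le s\le h$ and $0\le i<m$. Then $U'+MU=\hN(\bar U)$, where $\bar U=U(ih)$ on $[ih,(i+1)h)$. We test this equation with $U'$ on each subinterval and use \eqref{eq:convex}. With $\hD=\tn{U'}^2$, this gives
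\begin{equation}\label{eq:main}
E(U(\tau))\le E(u^n)-\hD.
\end{equation}
Also, $\|U(s)-U(s')\|\le\sqrt{\tau\hD}$ for all $s,s'\in[0,\tau]$.

\textbf{Step 2: size of the correction.} Define $Z$ and $\bar Z$ on $[0,\rho\tau]$ in the same way from the chain $\Phi_{\rho\tau,l}$. Put $g_{\rho,l}=\hN(\bar Z)-\hN(\bar U)$ on this interval and $g_{\rho,l}=0$ elsewhere. Then
\[
Z(t)-U(t)=\int_0^t\e^{(t-s)\Lk}g_{\rho,l}(s)\rd s.
\]
Let $\bar s\le s$ be the grid point with $\bar Z(s)=Z(\bar s)$. By \eqref{eq:N},
\[
\|g_{\rho,l}(s)\|\le2\kappa\big(\|Z(\bar s)-U(\bar s)\|+\|U(\bar s)-\bar U(s)\|\big)
\le2\kappa\int_0^s\|g_{\rho,l}\|\rd s'+2\kappa\sqrt{\tau\hD}.
\]
Gronwall's inequality yields $\|g_{\rho,l}(s)\|\le2\kappa\e^{2\kappa s}\sqrt{\tau\hD}$, so $\tn{g_{\rho,l}}\le2\theta\e^{2\rho\theta}\sqrt{\hD}$.

Since $\sum_lw_{\rho,l}=0$, we may replace $\Phi_{\rho\tau,l}(u^n)$ by $Z(\rho\tau)-U(\rho\tau)$ in the sum in \eqref{eq:S}. Shifting the integration variable by $(1-\rho)\tau$, we find $u^{n+1}=U(\tau)+z(\tau)$, where
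\[
z'+Mz=r,\quad z(0)=0,\qquad r(s)=\sum_{\rho,l}w_{\rho,l}\,\e^{(1-\rho)\tau\Lk}g_{\rho,l}\big(s-(1-\rho)\tau\big).
\]
Consequently, $\tn{r}\le2\theta\sum_{\rho,l}|w_{\rho,l}|\,\e^{(3\rho-1)\theta}\sqrt{\hD}$. For Scheme~I,
\[
2\theta(1+2\theta)\e^{-\theta/4}W\le\Big(\frac8\e+\frac{256}{\e^2}\Big)\frac1{80}<\frac12.
\]
For Scheme~II, $2\theta(1+2\theta)\e^{2\theta}W\le2\theta\e^{4\theta}W\le\frac12$. In both cases,
\begin{equation}\label{eq:r}
(1+2\theta)\tn{r}\le\tfrac12\sqrt{\hD}.
\end{equation}

\textbf{Step 3: energy of the corrected value.} The identities
\[
\tn{Mz\pm z'}^2=\tn{Mz}^2+\tn{z'}^2\pm\|z(\tau)\|_M^2
\]
show that $\tn{z'}\le\tn{r}$, $\tn{Mz-z'}\le\tn{r}$ and $\|z(\tau)\|_M^2\le\frac12\tn{r}^2$. Using $MU=-U'+\hN(\bar U)$, we obtain
\begin{align*}
&(U(\tau),z(\tau))_M-(\hN(U(\tau)),z(\tau))\\
&\qquad=\int_0^\tau\Big[(U',Mz-z')+\big(\hN(\bar U)-\hN(U(\tau)),z'\big)\Big]\rd s
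\le(1+2\theta)\sqrt{\hD}\,\tn{r}\le\tfrac12\hD.
\end{align*}
By Theorem~\ref{thm:mbp}, $u^{n+1}\in\hB$, so \eqref{eq:convex} applies with $v=U(\tau)$ and $w=u^{n+1}$. It gives
\[
E(u^{n+1})-E(U(\tau))\le\tfrac12\hD+\tfrac14\tn{r}^2\le\tfrac9{16}\hD.
\]
With \eqref{eq:main}, we conclude that $E(u^{n+1})\le E(u^n)-\frac7{16}\hD$. Finally,
\[
\|u^{n+1}-u^n\|\le\sqrt{\tau\hD}+\sqrt\tau\,\tn{r}\le\tfrac32\sqrt{\tau\hD},
\]
and $\frac7{16}\cdot\frac49>\frac16$. This proves the energy inequality.

If $u^{n+1}=u^n$, then $\hD=0$. Hence $U$ is constant and $\Lk u^n+\hN(u^n)=0$. Conversely, a steady state is fixed by every $\Phi_h$, and therefore by \eqref{eq:S}.
\end{proof}

\begin{remark}
Both theorems hold, with the same proofs, for central differences on any uniform periodic grid, with $\nu=d$ and the corresponding discrete energy. In the proof of Theorem~\ref{thm:energy}, the maximum principle serves only to guarantee $0\le\hN'\le2\kappa$. So if $f$ is globally Lipschitz with constant at most $\kappa$, then Scheme~I dissipates the original energy unconditionally for every self-adjoint operator $A\le0$ (in the sense of quadratic forms). For such $L^2$ gradient flows, this provides the unconditionally dissipative ETDRK methods of classical order four and higher sought in \cite{FSY24,QZZ26}.
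\end{remark}

\begin{remark}\label{rem:cost}
Scheme~I is an existence result, and we have not optimized its constants. For $k=3$ and $d=q=2$, condition \eqref{eq:m} asks for $m$ of about $10^7$. Scheme~II is much cheaper. For $k=3$, $d=2$ and $m=4$, it reads
\[
u^{n+1}=\Phi_{\tau,4}(u^n)+\gamma(\theta)\big[2\Phi_{\tau,2}(u^n)-9\Phi_{\tau,3}(u^n)+7\Phi_{\tau,4}(u^n)\big],
\]
with $\Lambda=18$. For $\theta\le0.013$ we have $\gamma=1$, and this is plain Richardson extrapolation. For large $\theta$ it approaches four ETD1 steps.
\end{remark}

\section{Error analysis}\label{sec:error}
We now show that both schemes converge with order $k$.

\begin{theorem}\label{thm:error}
Assume \eqref{eq:f} and \eqref{eq:kappa}, and let $f\in C^{2k+2}([-\beta,\beta])$. Suppose that $u^0\in\hB$ and that the periodic solution of \eqref{eq:AC} satisfies $u\in C([0,T];C^{2k+2}(\Omega))$. Then, for both schemes, there is a constant $C$ independent of $\tau$ such that
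\[
\|u(t_n)-u^n\|_{L^\infty}\le C\tau^k\qquad\text{for all }\tau>0\text{ and }t_n=n\tau\le T.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:mbp}, the error is at most $2\beta$. We may therefore assume that $\tau\le1$ and, for Scheme~II, that $\gamma(\theta)=1$. Fix $t_*\in[0,T-\tau]$ and put $v=u(t_*)$. All $O$-terms below are in the maximum norm and are uniform in $t_*$.

\textbf{Step 1: expansion of a chain.} Let $\Psi_0=v$ and $\Psi_r(h_1,\dots,h_r)=\Phi_{h_r}(\Psi_{r-1})$. We claim that the derivatives $\partial_h^\alpha\partial_x^{\alpha'}\Psi_r$ with $2|\alpha|+|\alpha'|\le2k+2$ are continuous on $[0,1]^r\times\Omega$ and bounded uniformly in $t_*$. If this holds for $\Psi_{r-1}$, then it holds for $\hN(\Psi_{r-1})$ by the chain rule. It then holds for $\Psi_r$, because $\e^{h\Lk}$ is a strongly continuous contraction semigroup on $C(\Omega)$ that commutes with $\partial_x$, and
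\[
\partial_{h_r}^j\Psi_r=\e^{h_r\Lk}\Lk^{j-1}\big(\Lk\Psi_{r-1}+\hN(\Psi_{r-1})\big),\qquad j\ge1.
\]

Since $\Phi_0$ is the identity, setting $h_i=0$ deletes the $i$th factor. Hence the Taylor coefficient of $\Psi_l$ at $h=0$ for the monomial $h_{i_1}^{\alpha_1}\cdots h_{i_s}^{\alpha_s}$, with $i_1<\dots<i_s$ and all $\alpha_i\ge1$, equals $\partial^\alpha\Psi_s(0)/\alpha!$. In particular, it does not depend on $l$ or on $i_1,\dots,i_s$. Let $c_{j,s}$ be the sum of these coefficients over all $\alpha\in\{1,2,\dots\}^s$ with $|\alpha|=j$. Putting $h_i=t/l$ gives, for each fixed $l$,
\begin{equation}\label{eq:expand}
\Phi_{t,l}(v)=v+\sum_{j=1}^kt^j\,l^{-j}\sum_{s=1}^j\binom ls c_{j,s}+O(t^{k+1})
=v+\sum_{j=1}^kt^j\pi_j(1/l)+O(t^{k+1}),
\end{equation}
where
\[
\pi_j(y)=\sum_{s=1}^j\frac{c_{j,s}}{s!}\,y^{j-s}\prod_{i=1}^{s-1}(1-iy).
\]
This is a polynomial in $y$ of degree less than $j$, and $j!\,\pi_j(0)=\partial_{h_1}\cdots\partial_{h_j}\Psi_j(0)$.

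To identify this value, define nonlinear differential expressions by $\hF_0(w)=w$ and $\hF_{j+1}(w)=\hF_j'(w)[Aw+f(w)]$. Since $\partial_h\Phi_h(w)|_{h=0}=Aw+f(w)$, we have $\partial_h\hF_j(\Phi_h(w))|_{h=0}=\hF_{j+1}(w)$. Applying this to $h_j,\dots,h_1$ in turn gives $j!\,\pi_j(0)=\hF_j(v)$. The chain rule also gives $\partial_t^ju=\hF_j(u)$ for $j\le k+1$. Thus $\pi_j(0)=\partial_t^ju(t_*)/j!$.

\textbf{Step 2: local error.} By \eqref{eq:omega}, \eqref{eq:expand} and Taylor's formula,
\[
\Phi_{\tau,m}(v)+\hR_\tau(v)=v+\sum_{j=1}^k\tau^j\pi_j(0)+O(\tau^{k+1})=u(t_*+\tau)+O(\tau^{k+1}).
\]
This is the local error estimate for Scheme~II.

For Scheme~I, let $H(s)=\e^{(\tau-s)\Lk}\hR_s(v)$ for $0\le s\le\tau$. By Step~1, $H^{(k+1)}$ is continuous and bounded uniformly in $\tau$. Moreover, $H(0)=0$ and $H(\tau)=\hR_\tau(v)$. The numbers $\lambda_i$ are the Lagrange weights for extrapolation from $0,\rho_1\tau,\dots,\rho_k\tau$ to $\tau$, so
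\[
\sum_{i=1}^k\lambda_iH(\rho_i\tau)=\hR_\tau(v)+O(\tau^{k+1}).
\]
Hence both schemes satisfy $\|S_\tau(u(t_*))-u(t_*+\tau)\|_{L^\infty}\le C_1\tau^{k+1}$.

\textbf{Step 3: stability and global error.} Let $w,\tilde w\in\hB$, and let $V_i=\Phi_h^i(w)-\Phi_h^i(\tilde w)$ along a chain of length $t=lh$. By \eqref{eq:N}, $\|V_{i+1}\|_{L^\infty}\le(2-\e^{-\kappa h})\|V_i\|_{L^\infty}$. It follows that
\[
\|V_i\|_{L^\infty}\le\e^{\kappa ih}\|V_0\|_{L^\infty},\qquad
\|V_l-\e^{t\Lk}V_0\|_{L^\infty}\le2\kappa t\,\e^{\kappa t}\|V_0\|_{L^\infty}.
\]
The terms $\e^{\tau\Lk}V_0$ cancel in the sum in \eqref{eq:S}, so
\[
\|S_\tau(w)-S_\tau(\tilde w)\|_{L^\infty}\le\e^\theta(1+2W\theta)\|w-\tilde w\|_{L^\infty}\le\e^{(1+2W)\theta}\|w-\tilde w\|_{L^\infty}.
\]
Both $u(t_n)$ and $u^n$ lie in $\hB$. Summing the local errors therefore gives
\[
\|u(t_n)-u^n\|_{L^\infty}\le C_1T\e^{(1+2W)\kappa T}\tau^k,
\]
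where $W$ is independent of $\tau$ in the range considered.
\end{proof}

\section{An order barrier}\label{sec:barrier}
This section shows that neither the margin in Scheme~I nor the weight $\gamma$ in Scheme~II can be removed. Consider an explicit exponential Runge--Kutta method
\begin{equation}\label{eq:ERK}
\begin{aligned}
U_i&=\e^{c_i\tau\Lk}u^n+\tau\sum_{j<i}a_{ij}(\tau\Lk)\hN(U_j),\\
u^{n+1}&=\e^{\tau\Lk}u^n+\tau\sum_ib_i(\tau\Lk)\hN(U_i),
\end{aligned}
\end{equation}
with finitely many stages and $c_i\ge0$. We assume that each $a_{ij}$ and $b_i$ is a fixed function of the form $\int\e^{sz}\mu(\mathrm ds)$, where $\mu$ is a finite signed measure with compact support in $[0,\infty)$. This class contains the ETDRK methods, the schemes of \cite{QZZ25}, Scheme~I, and the extrapolation $\Phi_{\tau,m}+\hR_\tau$. As in \cite{HO05}, the method is called \emph{equilibrium preserving} if
\[
\sum_ib_i(z)=\varphi_1(z),\qquad\sum_ja_{ij}(z)=c_i\varphi_1(c_iz).
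\]
It has order $p$ if its local error is $O(\tau^{p+1})$ for smooth data.

If $\tau\hN(u)=yu$ with $y\in\mathbb R$, then \eqref{eq:ERK} reduces to $u^{n+1}=R(\tau\Lk,y)u^n$, where $R$ is a polynomial in $y$:
\[
R(z,y)=\e^z+y\sum_ib_i(z)\e^{c_iz}+O(y^2).
\]
Taking $f(u)=-\lambda u$ and a Fourier mode as initial value, and varying $\kappa$, $\lambda$ and $\varepsilon$, we see that order $p$ implies
\begin{equation}\label{eq:Rorder}
R(z,y)=\e^{z+y}+O\big((|z|+|y|)^{p+1}\big).
\end{equation}

The link between positivity and nonnegative measures in the next lemma goes back to \cite{BC78,OV07}. Here it is deduced from the one-dimensional Laplacian alone, and only classical order is assumed.

\begin{lemma}\label{lem:negative}
Suppose that \eqref{eq:ERK} has order at least three and that $\sum_ib_i=\varphi_1$. Then there is $y>0$ with the following property. For every sufficiently large $\theta$, there are $\alpha>0$ and a continuous periodic function $v\ge0$ such that $R(\alpha\Delta-\theta,y)v$ is negative at some point.
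\end{lemma}
\begin{proof}
Write $R(z,y)=\int\e^{sz}\mu_y(\mathrm ds)$. Here $\mu_y=\delta_1+y\mu'+\cdots$ is a polynomial in $y$ whose coefficients are finite signed measures with compact support in $[0,\infty)$.

\textbf{Step 1: some $\mu_y$ with $y>0$ is not nonnegative.} Suppose that all of them are nonnegative. Then
\[
(s-1)^2\mu'=\lim_{y\downarrow0}y^{-1}(s-1)^2\mu_y\ge0.
\]
By \eqref{eq:Rorder}, $\int\e^{sz}\mu'(\mathrm ds)=\e^z+O(z^3)$. So $\mu'$ has total mass one and $\int(s-1)^2\mu'(\mathrm ds)=0$. It follows that $\mu'=\delta_1$, that is, $\sum_jb_j(z)\e^{c_jz}=\e^z$. Subtracting $\sum_jb_j=\varphi_1$ gives
\begin{equation}\label{eq:contradiction}
\sum_jb_j(z)(\e^{c_jz}-1)=\e^z-\varphi_1(z),\qquad z\in\mathbb C.
\end{equation}
By Dirichlet's theorem on simultaneous approximation, there are $t_n\to\infty$ with $\e^{\mathrm ic_jt_n}\to1$ for every $j$. The functions $b_j$ are bounded on the imaginary axis. Along $z=\mathrm it_n$, the left side of \eqref{eq:contradiction} therefore tends to $0$, while the modulus of the right side tends to $1$. This is a contradiction.

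\textbf{Step 2: detecting the negative part.} By Step~1, there are $y>0$ and $0\le\psi\in C_c(\mathbb R)$ with $\int\psi\rd\mu_y<0$. On the real line, put
\[
v(x)=\e^{\sqrt\theta\,x}\,\psi\big(x/(2\sqrt\theta)\big).
\]
If $Z$ is a standard normal random variable, completing the square gives
\[
\big(\e^{s(\partial_x^2-\theta)}v\big)(0)=\e^{-\theta s}\,\EE\,v(\sqrt{2s}\,Z)=\EE\,\psi\big(s+Z\sqrt{s/(2\theta)}\big),\qquad s\ge0.
\]
As $\theta\to\infty$, this converges boundedly to $\psi(s)$. Hence $(R(\partial_x^2-\theta,y)v)(0)<0$ for all large $\theta$.

Fix such a $\theta$. Since $v$ has compact support, dominated convergence shows that the inequality persists when $v$ is periodized with a sufficiently long period. We rescale this period to the first side length of $\Omega$ and regard $v$ as a function of $x_1$. This replaces $\partial_x^2$ by $\alpha\Delta$ for some $\alpha>0$.
\end{proof}

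\begin{theorem}[order barrier]\label{thm:barrier}
Let \eqref{eq:ERK} have order at least three, and let $\eta>0$.
\begin{itemize}
\item[(i)] There are $\varepsilon,\tau>0$, an affine $f$ satisfying \eqref{eq:f}, and $\kappa\in[K,(1+\eta)K]$ for which one step from some $u^0\in\hB$ violates the maximum bound or increases the energy.
\item[(ii)] If the method is equilibrium preserving, then it violates the maximum bound for $f(u)=u-u^3$ and some $\varepsilon,\tau>0$ and $\kappa\in[2,2+\eta]$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Suppose that no such violation occurs. Let $f(u)=\lambda(\beta-u)$ with $\lambda>0$. Then \eqref{eq:f} holds, $K=\lambda$, and the constant $\beta$ is the unique minimizer of $E$. So the method must fix $\beta$ whenever $\lambda\le\kappa\le(1+\eta)\lambda$.

For $\kappa=\lambda$ we have $\hN\equiv\kappa\beta$. Therefore $\e^{-\theta}+\theta\sum_ib_i(-\theta)=1$ for all $\theta>0$, and $\sum_ib_i=\varphi_1$ by analyticity.

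Now take $y,\theta,\alpha,v$ from Lemma~\ref{lem:negative}, with $\theta>y$ so large that $\theta/(\theta-y)\le1+\eta$. Set $\tau=1$, $\kappa=\theta$, $\lambda=\theta-y$ and $\varepsilon^2=\alpha$. The method is affine and fixes $\beta$. It thus maps $\beta-\delta v$ to $\beta-\delta R(\alpha\Delta-\theta,y)v$. For small $\delta>0$, the first function lies in $\hB$ and the second exceeds $\beta$ somewhere. This is a contradiction.

(ii) Take $y,\theta,\alpha,v$ from Lemma~\ref{lem:negative} with $\theta>y$ large. Set $\tau=(\theta-y)/2$, $\kappa=\theta/\tau$ and $\varepsilon^2=\alpha/\tau$. Then $2\le\kappa\le2+\eta$ and $\tau\hN'(1)=\tau(\kappa-2)=y$. For $u^0\equiv1$, all stages and the result equal $1$. Linearization shows that $1-\delta v$ is mapped to
\[
1-\delta R(\alpha\Delta-\theta,y)v+O(\delta^2),
\]
which exceeds $1$ somewhere for small $\delta>0$.
\end{proof}

ETDRK2 has both properties for all $\kappa\ge K$ \cite{DJLQ21,FY22}, so the bound two is attained. Part (ii) also extends the observation of \cite{DJLQ21} on classical ETDRK schemes to all equilibrium preserving methods of the form \eqref{eq:ERK}.

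\begin{remark}\label{rem:gauss}
The schemes of \cite{QZZ25} with $k\ge2$ are MBP, and it is the energy law that fails for them. Let $f(u)=u-u^3$ and $u^0\equiv1$, and let $w_i$ and $s_i$ be the weights and nodes of their last quadrature rule. That rule strictly underestimates $\int_0^\tau\e^{\kappa s}\rd s$. Hence $u^1$ is a constant with
\[
0<u^1\le\e^{-\theta}\Big(1+\kappa\sum_iw_i\e^{\kappa s_i}\Big)<1,
\]
and $E(u^1)>E(u^0)$ for every $\tau>0$.
\end{remark}

\section{Concluding remarks}
We have determined which orders are compatible with unconditional maximum bound preservation and unconditional energy dissipation for the explicit exponential Runge--Kutta methods \eqref{eq:ERK}. Every order is possible if $\kappa\ge(1+\eta)K$ for a prescribed $\eta>0$. The largest possible order is two if all $\kappa\ge K$ must be admitted. A single weight depending on $\kappa\tau$ removes this barrier, and then $O(k^2)$ stages suffice for order $k$.

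The results are theoretical, and our sufficient conditions on $m$ and $\gamma$ are likely to be pessimistic. It would be useful to find the smallest number of stages of a fixed-coefficient method with both properties. The error analysis uses smoothness and periodicity, and we make no claim about stiff order or about order reduction under other boundary conditions.

\end{document}
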